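# Real zeros of the Kazhdan–Lusztig polynomials and $Z$-polynomials of paving matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Lu, Xie, Yang and Zhang proved that the Kazhdan–Lusztig polynomials and $Z$-polynomials of uniform matroids of corank at most 15 are real-rooted. Zhang, and Xie and Zhang, recently extended this to sparse paving matroids. We study an arbitrary paving matroid of rank $d$ on $n$ elements. We prove that both polynomials are real-rooted whenever there are at least $\binom{n-1}{d-2}$ independent hyperplanes. With no hypothesis on the hyperplanes, they have $O(\sqrt d)$ nonreal zeros, and none if $n\le cd^{3/2}$. We also prove real-rootedness for all sufficiently large paving matroids that are orientable or representable in characteristic zero.

*AMS Classification 2020:* 05B35, 26C10

## 1 Introduction

This paper has two aims: to give a simple condition under which the Kazhdan–Lusztig polynomial and the $Z$-polynomial of a paving matroid are real-rooted, and to bound the number of their nonreal zeros for every paving matroid. We begin with the background.

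Elias, Proudfoot and Wakefield [6] attached a Kazhdan–Lusztig polynomial $P_M(t)$ to each loopless matroid $M$ of rank $d$. It equals $1$ if $d=0$. Otherwise it is determined by $\deg P_M<d/2$ and
$$t^dP_M(t^{-1})=\sum_F\chi_{M|F}(t)P_{M/F}(t),$$
where $F$ runs over the flats and $\chi$ is the characteristic polynomial. Proudfoot, Xu and Young [11] introduced
$$Z_M(t)=\sum_Ft^{\operatorname{rk}F}P_{M/F}(t).$$
This polynomial is palindromic, so $Z_M(t)=(1+t)^d\gamma_M\big(t/(1+t)^2\big)$ for a polynomial $\gamma_M$ of degree at most $d/2$. Both $P_M$ and $\gamma_M$ have constant term 1 and nonnegative coefficients [1, 7]. Hence $Z_M$ has twice as many nonreal zeros as $\gamma_M$.

It was conjectured in [10, 11] that $P_M$ and $Z_M$ have only negative zeros. Let $U_{m,d}$ be the uniform matroid of rank $d$ and corank $m$. Gao, Lu, Xie, Yang and Zhang [9] showed that
$$[t^i]P_{U_{m,d}}=\frac1{d-i}\binom{d+m}{i}\sum_{h=0}^{m-1}\binom{d-i+h}{h+i+1}\binom{i-1+h}{h},\tag{1.1}$$
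and proved both conjectures for $U_{m,d}$ with $2\le m\le15$. The conjectures fail for general matroids, by Cheng and Liu [3] and Eberhardt [5]. They hold for sparse paving matroids, by Zhang [16] for $P_M$ and by Xie and Zhang [14] for $Z_M$.

A matroid of rank $d$ is *paving* if all its $(d-1)$-subsets are independent. Each such subset then lies in exactly one hyperplane. The *nullity* of a hyperplane $H$ is $r_H=|H|-d+1$, and the matroid is sparse paving when every nullity is 0 or 1. We allow arbitrary nullities. Throughout, $M$ is a paving matroid of rank $d\ge3$ on $n=m+d$ elements.

**Theorem 1.1.** *If $M$ has at least $\binom{n-1}{d-2}$ independent hyperplanes, then $P_M(t)$ and $Z_M(t)$ have only negative zeros.*

The hypothesis asks only that a proportion $(d-1)/n$ of the $(d-1)$-subsets be closed. For example, it holds for the free extension of any paving matroid. The next result needs no hypothesis.

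**Theorem 1.2.** *There is an absolute constant $C$ such that, for every paving matroid $M$, each of $P_M(t)$ and $Z_M(t)$ has at most*
$$C\min\{d^{1/2},\ n^{1/4},\ nd^{-3/2}\}$$
*nonreal zeros. In particular, both have only negative zeros if $n<d^{3/2}/C$.*

**Theorem 1.3.** *There are absolute constants $n_0$ and $c>0$ such that, for $n\ge n_0$ and any rank, $P_M(t)$ and $Z_M(t)$ have only negative zeros in each of the following cases:*

1. *$M$ is representable over a field of characteristic zero;*
2. *$M$ is orientable;*
3. *every hyperplane of $M$ has at most $d+cn^{1/3}$ elements.*

These two theorems follow from Theorem 1.1 and the following estimate.

**Theorem 1.4.** *For every $\delta>0$ there is a constant $C_\delta$ with the following property. Let $\rho$ be a positive integer, and suppose that at least $\delta\binom n{d-1}$ of the $(d-1)$-subsets span hyperplanes of nullity at most $\rho$. Then each of $P_M(t)$ and $Z_M(t)$ has at most $C_\delta\sqrt{\rho^2\min(\rho,d)/n}$ nonreal zeros.*

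We do not prove real-rootedness for all paving matroids. Remark 3.4 shows that such a theorem would also rule out certain nearly perfect partial Steiner systems.

Two of our tools come from [14, 16]: comparing polynomials through Euler operators, and testing signs at the zeros of a uniform polynomial of smaller rank. The main new ingredients are the expansion in Proposition 3.1 and the sign-change argument in Theorem 2.5, which compares all coranks at once.

Section 2 treats uniform matroids, giving recurrences, interlacing relations and estimates between consecutive zeros. Section 3 applies these to paving matroids and proves Theorems 1.1–1.4.

## 2 The polynomials of uniform matroids

Write $P_{m,d}$ and $\gamma_{m,d}$ for the polynomials of $U_{m,d}$, and let $X$ stand for either $P$ or $\gamma$. We use the conventions $X_{0,d}=0$ and $X_{1,0}=1$, and put
$$p_d=P_{1,d},\qquad g_d=\gamma_{1,d},\qquad \theta=t\frac{\mathrm d}{\mathrm dt},\qquad (x)_k=x(x+1)\cdots(x+k-1).$$
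The symbol $\propto$ means equality up to a positive constant.

### 2.1 Polynomial coefficients

Here we derive the recurrences used later. Define
$$q_{m,\alpha}(x)=(x)_m\sum_{j=0}^{m-1}\frac{(m-j)(\alpha)_j}{j!\,(x+j)}=(x)_{m+1}\sum_{h=0}^{m-1}\frac{(\alpha+1)_h}{h!\,(x+h)(x+h+1)}.\tag{2.1}$$
The two expressions agree by partial fractions. Formula (1.1) becomes
$$[t^i]P_{m,d}=\binom{d-i-1}{i}\frac{(m+d)!\;q_{m,d-i}(i)}{(i+m)!\,(m+d-i)!}.\tag{2.2}$$
For $k\ge1$ let
$$D_{k,d}=\sum_{0\le i\le d/2}\frac{d!\,(i)_{k-1}}{(d-2i)!\,i!\,(i+k)!}\,t^i .$$

**Lemma 2.1.** *For $k\ge1$ and $d\ge2$,*
$$\gamma_{k,d}-\gamma_{k-1,d}=\binom{k+d-1}{d}D_{k,d}=P_{k,d}-P_{k-1,d}+tP_{k,d-1}.\tag{2.3}$$

*Proof.* Let $a$ be an element of a simple matroid $N$ that is not a coloop. The deletion formulas of Braden and Vysogorets [2] state that
$$P_N=P_{N\setminus a}-tP_{N/a}+\sum_F\tau_Ft^iP_{N|F},\qquad Z_N=Z_{N\setminus a}+\sum_F\tau_Ft^iZ_{N|F}.$$
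Here $F$ runs over the flats of even corank $2i$ such that $a\notin F$ and $F\cup a$ is a flat, and $\tau_F=[t^{i-1}]P_{N/(F\cup a)}$.

For $N=U_{k,d}$ and $i\ge1$ there are $\binom{k+d-1}{d-2i}$ such flats. Each $N|F$ is Boolean, and (1.1) gives $\tau_F=\frac1i\binom{2i+k-1}{i-1}\binom{i+k-2}{i-1}$. The product of these two numbers is $\binom{k+d-1}{d}[t^i]D_{k,d}$. When $k=1$, the Boolean matroid $N\setminus a$ supplies the constant term of $D_{1,d}$. ∎

The first equality in (2.3) also holds for $d=1$. Summing over $k$ gives $g_d=D_{1,d}$ and
$$[t^i]\gamma_{m,d}=\frac{d!\;q_{m,d}(i)}{(d-2i)!\,i!\,(i+m)!},\qquad \gamma_{m,d}=P_{m,d}+t\sum_{k=1}^mP_{k,d-1}.\tag{2.4}$$
The first of these formulas is known; see [14]. The case $X=P$, $k=1$ of the next identity appears in [16].

**Proposition 2.2.** *For $k\ge0$ and $d\ge3$,*
$$X_{k,d}-X_{k,d-1}+tX_{k+1,d-2}=\binom{k+d-1}{d-1}tX_{1,d-2}.\tag{2.5}$$

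*Proof.* For $k\ge1$, comparing coefficients gives
$$\begin{aligned}\binom{k+d-1}{d}D_{k,d}-\binom{k+d-2}{d-1}D_{k,d-1}&=\frac{(k)_{d-1}}{d!}(2\theta+k-1)D_{k,d}\\&=\binom{k+d-2}{d-2}t\,(g_{d-2}-D_{k+1,d-2}).\end{aligned}\tag{2.6}$$
The first equality uses $dD_{k,d-1}=(d-2\theta)D_{k,d}$. The second uses $(i+k)(i+k-1)-i(i-1)=k(2i+k-1)$. Summing (2.6) over $k$ proves (2.5) for $\gamma$.

For $P$, let $R_{k,d}$ be the left side of (2.5) minus the right side. Clearly $R_{0,d}=0$. Also $R_{k,3}=0$, since $P_{k,3}=1+\frac12k(k+3)t$. For $d\ge4$ and $k\ge1$, (2.3) and (2.6) give
$$R_{k,d}-R_{k-1,d}+tR_{k,d-1}=\binom{k+d-2}{d-2}t\,(g_{d-2}-p_{d-2}-tp_{d-3})=0.$$
Induction on $d$ and $k$ finishes the proof. ∎

Combining (2.3) with (2.5), we obtain for $d\ge2$
$$P_{k,d}=P_{k-1,d+1}+\binom{k+d-1}{d}(D_{k,d}-tp_{d-1}).\tag{2.7}$$
Using this to eliminate $P_{k,d-1}$ from (2.3), we obtain for $d\ge3$
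$$P_{k,d}-(1-t)P_{k-1,d}=\binom{k+d-2}{d-1}V_{k,d},\tag{2.8}$$
where
$$V_{k,d}=\frac{k+d-1}{d}D_{k,d}-tD_{k,d-1}+t^2p_{d-2}.$$

### 2.2 Real zeros

Let $\mathcal R$ be the set of nonzero real-rooted polynomials with nonnegative coefficients. List the zeros of $f\in\mathcal R$ as $\xi_1(f)\ge\xi_2(f)\ge\cdots$. Put $\xi_0(f)=0$, and $\xi_j(f)=-\infty$ for $j>\deg f$. We write

- $f\trianglelefteq g$ if $f,g\in\mathcal R$ and $\xi_j(f)\le\xi_j(g)$ for all $j$;
- $f\triangleleft g$ if moreover the inequalities are strict for $1\le j\le\deg g$;
- $f\preceq g$ if $f\trianglelefteq g\trianglelefteq tf$.

The relation $\trianglelefteq$ is transitive, and $\preceq$ is the usual interlacing. We recall some standard facts.

**Lemma 2.3.**

(a) *Let $f\in\mathcal R$ have simple negative zeros, and let $g\ne0$ have nonnegative coefficients. Then $f\preceq g$ if and only if $\deg g\le\deg f+1$ and $(-1)^jg(\xi_j(f))\ge0$ at all zeros of $f$. Likewise, $g\preceq f$ if and only if $\deg g\le\deg f$ and $(-1)^{j-1}g(\xi_j(f))\ge0$ at all zeros of $f$.*

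(b) *If $f\preceq g$, then $f\trianglelefteq f+g\trianglelefteq g$.*

(c) *Let $f\in\mathcal R$, $0\le a<a'$ and $\deg f\le b<b'$. Omitting any zero polynomial, we have*
$$(b-\theta)f\trianglelefteq(b'-\theta)f\trianglelefteq f\trianglelefteq(\theta+a')f\trianglelefteq(\theta+a)f\trianglelefteq tf.$$
*If $f$ has simple negative zeros, then all these polynomials have simple zeros and the first four relations are strict.*

(d) *For integers $e\ge1$, $a\ge0$ and $b\ge\lfloor e/2\rfloor$, the polynomial*
$$Y^e_{a,b}=\sum_{0\le i\le e/2}\frac{(e-i-1)!\;t^i}{i!\,(e-2i)!\,(i+a)!\,(b-i)!}$$
*has simple negative zeros.*

*Proof.* Parts (a) and (b) follow from the partial fraction expansion of $g/f$. Part (c) holds because $\theta f/f=\sum_jt/(t-\xi_j(f))$ increases between its poles.

For (d), the polynomial $\sum_i\frac{(e-i-1)!}{i!(e-2i)!}t^i$ is a Chebyshev polynomial after a change of variable, so it is real-rooted. Both $1/(i+a)!$ and $1/(b-i)!$ are multiplier sequences (see [9]), so $Y^e_{a,b}\in\mathcal R$. Finally, $Y^e_{a,b}=(\theta+a+1)_kY^e_{a+k,b}$ for every $k$. Each linear factor lowers the multiplicities of the existing zeros and creates only simple ones. ∎

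Since Euler operators commute, (c) lets us compare two products of them one factor at a time. We start with corank one.

**Lemma 2.4.** *For $e\ge2$, the polynomials $p_e$ and $g_e$ have simple zeros, and*
$$p_e\trianglelefteq g_e\triangleleft p_{e+1}\trianglelefteq tp_{e-1},\qquad g_e\trianglelefteq 2g_e+tp_{e-1}\trianglelefteq p_{e+1}.$$

*Proof.* With $y=Y^e_{1,e+2}$ we have
$$p_{e+1}\propto(e-\theta)y,\qquad p_e\propto(e-2\theta)(e+2-\theta)y,$$
$$g_e=e!\,(e-\theta)(e+1-\theta)(e+2-\theta)y,\qquad tp_{e-1}=e!\,\theta(\theta+1)(e+2-\theta)y.$$
Lemma 2.3(c) gives simplicity of the zeros, $p_e\trianglelefteq p_{e+1}\trianglelefteq tp_{e-1}$, and $g_e\triangleleft p_{e+1}$. Hence $p_e\preceq tp_{e-1}$. Since $g_e=p_e+tp_{e-1}$, Lemma 2.3(b) gives $p_e\trianglelefteq g_e\trianglelefteq2g_e+tp_{e-1}$.

For the last relation, put $b=e+\frac{4e+14}{e+5}$. On expansion, the cubic $(e+5)(e-2x)(e-1-2x)(b-x)$ differs from
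$$(e+2-x)\big[(2e+13)(e-x)(e+1-x)+(2e+7)x(x+1)\big]$$
by a constant multiple of $e-x$. So at the zeros of $p_{e+1}$, the polynomial $(2e+13)g_e+(2e+7)tp_{e-1}$ has the sign of
$$f=(e-2\theta)(e-1-2\theta)(b-\theta)y.$$
We have $f\trianglelefteq p_{e+1}$. With $z=(e-\theta)Y^e_{1,e+3}$, we also have
$$p_{e+1}\propto(e+3-\theta)z\trianglelefteq\theta(\theta+1)(b+1-\theta)z=tf.$$
Thus $f\preceq p_{e+1}$. Since $g_e\preceq p_{e+1}$ and $2e+13\le2(2e+7)$, Lemma 2.3(a) gives $2g_e+tp_{e-1}\preceq p_{e+1}$. ∎

Now fix $d\ge2$, and put $y_k=d!\,(\theta)_{k-1}Y^d_{k+1,d-1}$ and $u_k=d!\,(\theta)_{k-1}Y^d_{k+2,d-1}$. Then
$$\begin{aligned}D_{k,d}&=(\theta+k+1)y_k,&\qquad D_{k+1,d}&=(\theta+k-1)y_k,\\ y_k&=(\theta+k+2)u_k,& y_{k+1}&=(\theta+k-1)u_k.\end{aligned}\tag{2.9}$$
Moreover, $k^2D_{k,d}\to d(d-1)tg_{d-2}$ as $k\to\infty$. Therefore
$$g_d=D_{1,d}\trianglelefteq D_{2,d}\trianglelefteq\cdots\trianglelefteq tg_{d-2}\trianglelefteq tg_d.\tag{2.10}$$

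For $\gamma$, the rank and corank comparisons below are due to Xie and Zhang [14]. The comparison of $P_{1,d}$ with $P_{2,d}$ is in [16].

**Theorem 2.5.** *For $m\ge1$ and $d\ge2$, the polynomial $X_{m,d}$ has simple negative zeros, and*
$$X_{m,d-1}\trianglelefteq X_{m,d}\trianglelefteq X_{m+1,d}\trianglelefteq tX_{1,d-2}.$$

*Proof.* **The polynomials $\gamma$.** By (2.3), (2.10), Lemma 2.3(b) and induction,
$$\gamma_{m,d}\trianglelefteq\gamma_{m+1,d},\qquad\gamma_{m,d}\trianglelefteq D_{m,d}\trianglelefteq tg_{d-2}.$$
We note also that $g_d=(\theta+2)y_1\triangleleft((d+2)\theta+2)y_1=\gamma_{2,d}$.

For $\alpha>0$, the first sum in (2.1) decreases from $+\infty$ to $-\infty$ on each interval $(-j,1-j)$ with $1\le j<m$. This locates all zeros of $q_{m,\alpha}$. If $\alpha'>\alpha$, then $(\alpha')_j/(\alpha)_j$ increases with $j$, while the negative terms of the sum precede the positive ones. Hence
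$$\text{the sum with parameter }\alpha'\text{ is positive at every zero of }q_{m,\alpha}.\tag{2.11}$$
So the zeros move to the right as $\alpha$ grows. The remaining claims follow from Lemma 2.3(c), because
$$\gamma_{m,d}\propto q_{m,d}(\theta)Y^d_{m,d-1},\qquad\gamma_{m,d-1}\propto(d-2\theta)q_{m,d-1}(\theta)Y^d_{m,d-1}.$$

**The polynomials $P$ of fixed rank.** We may assume $d\ge3$. Fix $s>0$ with $p_d(-s)\ne0$, and let $\varepsilon$ be the sign of $p_d(-s)$. We claim that the sequence $(P_{k,d}(-s))_{k\ge1}$ changes sign at most once.

By (2.9),
$$(V_{k,d}-V_{k+1,d})(-s)=\frac{1+4s}{d}\,\nu_k(-s),$$
where
$$\nu_k=(b_k-\theta)y_k,\qquad b_k=\frac{k+2d-1+2sd}{1+4s}>\frac d2.$$
Lemma 2.3(c) gives $\nu_k\trianglelefteq\nu_{k+1}$ and $\nu_k\trianglelefteq D_{k,d}\trianglelefteq tg_{d-2}\trianglelefteq tp_d$. In the other direction,
$$p_d\trianglelefteq g_{d+1}\trianglelefteq\theta g_{d+1}\propto t(d-2\theta)y_1\trianglelefteq t\nu_1.$$
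Let $\#f$ be the number of zeros of $f$ greater than $-s$. Then $\#\nu_k$ is nondecreasing and differs from $\#p_d$ by at most 1. A nonzero value $\varepsilon\nu_k(-s)$ is positive exactly when $\#\nu_k=\#p_d$. Hence $\varepsilon\nu_k(-s)$ has no subsequence with signs $+,-,+$.

By (2.5) and induction on $d$,
$$P_{k,d}\Big/\binom{k+d-1}{d-1}\longrightarrow tp_{d-2}\qquad(k\to\infty).\tag{2.12}$$
So the sequence $\varepsilon(1+s)^{-k}P_{k,d}(-s)$ is zero at $k=0$, positive at $k=1$, and tends to zero. If it changed sign twice, then by (2.8) $\varepsilon V_{k,d}(-s)$ would have a subsequence with signs $+,-,+,-$. Taking differences would give the forbidden pattern for $\varepsilon\nu_k(-s)$. This proves the claim.

By Lemma 2.4, the intervals $I_j=[\xi_j(p_d),\xi_j(tp_{d-2})]$, for $1\le j\le\deg p_d$, are pairwise disjoint. At negative points outside them, $p_d$ and $tp_{d-2}$ have the same sign. By the claim and (2.12), no $P_{k,d}$ has the opposite sign there. Since $P_{k,d}(0)=1$, the polynomial $P_{k,d}$ has a zero in each $I_j$, and these are all its zeros.

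If $\xi_j(P_{k+1,d})<\xi_j(P_{k,d})$, then $p_d,P_{k,d},P_{k+1,d}$ would alternate in sign between these two numbers. Hence $P_{k,d}\trianglelefteq P_{k+1,d}\trianglelefteq tp_{d-2}$.

**The polynomials $P$ of fixed corank.** We use induction on $d$, the cases $d\le3$ being trivial. Let $e=d-2\ge2$. Since $P_{m,e+1}\trianglelefteq tp_{e-1}$,
$$p_{e-1}\trianglelefteq f\trianglelefteq P_{m,e+1}\quad\text{implies}\quad f\preceq P_{m,e+1}.\tag{2.13}$$
By induction this applies to $f=P_{k,e}$ for $k\le m$. Then (2.4) and Lemma 2.3(a) give $P_{m,e+1}\trianglelefteq\gamma_{m,e+1}$. Put $\Delta=g_e-D_{m+1,e}$. By (2.6),
$$P_{m,e+1}\trianglelefteq\gamma_{m,e+1}\trianglelefteq D_{m,e+1}\trianglelefteq D_{m,d}\trianglelefteq(2\theta+m-1)D_{m,d}\propto t\Delta.$$
Also $g_e\preceq D_{m+1,e}$, so $\Delta\preceq g_e$ by Lemma 2.3(a). Therefore
$$g_e-D_{m+1,e}\preceq P_{m,e+1}.\tag{2.14}$$
At $t=\xi_j(P_{m,e+1})$, formulas (2.5) and (2.7) give
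$$P_{m,d}=t\left[\binom{m+e}{e}\Delta+\binom{m+e}{e+1}p_e\right].$$
Thus $(-1)^jP_{m,d}\ge0$ there, and $P_{m,d-1}\preceq P_{m,d}$. ∎

We need one more comparison between the two families.

**Lemma 2.6.** *If $e\ge40m$, then $\gamma_{m,e}\trianglelefteq P_{m,e+1}$.*

*Proof.* Put $d=e+1$. The polynomial $Q(x)=q_{m,d-x}(x)$ has degree $2m-2$, and its leading coefficient has sign $(-1)^{m-1}$. Let $-b_j\in(-j,1-j)$ be the zeros of $q_{m,e}$. By (2.11), $Q$ has a zero $-a_j\in(-b_j,1-j)$ for each $1\le j<m$.

To find the other zeros, let $x=d+u$ with $u>0$, and let $B$ be the beta function. We have $\sum_{j\ge0}(-u)_j/j!=0$ and $\sum_{j\ge0}(-u)_j/(j!(x+j))=B(x,u+1)$. Hence
$$\frac{Q(x)}{(x)_m}=(x+m)B(x,u+1)+\sum_{j>m}\frac{j-m}{x+j}\cdot\frac{(-u)_j}{j!}.$$
This is positive for $u=1,\dots,m$, since the last sum vanishes.

Now take $u=l+\frac12$ with $l$ even and $2\le l<m$. Then $(-u)_j/j!=-B(j-u,u+1)/\pi$ for all $j>m$. For $v<x$, the ratio $B(v,a)/B(x,a)$ decreases in $v$ and increases in $a$. So for $2m\le j\le4m$,
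$$\frac{B(j-u,u+1)}{B(x,u+1)}\ge\frac{B(j-2,3)}{B(x,3)}\ge\frac{x^3}{j^3}.$$
Since $x\ge40m$,
$$\sum_{j=2m}^{4m}\frac{j-m}{x+j}\cdot\frac{x^3}{j^3}\ge\frac{3x^3}{32m(x+4m)}\ge3.4x>\pi(x+m).$$
Thus $Q(d+l+\frac12)<0$, and $Q$ has two zeros in $(d+l,d+l+1)$. If $m$ is even, it has one more beyond $d+m$. The remaining zeros can therefore be listed as $c_1,\dots,c_{m-1}$ with $c_l>d+l$.

With $z=(e-\theta)Y^e_{m,d+m}$, formulas (2.2) and (2.4) give
$$P_{m,d}\propto\prod_j(\theta+a_j)\prod_{l=1}^{m-1}(c_l-\theta)\,z,\qquad \gamma_{m,e}\propto\prod_j(\theta+b_j)\prod_{l=0}^{m}(d+l-\theta)\,z.$$
Lemma 2.3(c) completes the proof. ∎

### 2.3 Estimates between consecutive zeros

This subsection makes (2.10) quantitative. Let $e\ge4$ and $2\le j\le e/2$. Fix $s$ with
$$\xi_j(g_e)<-s<\xi_{j-1}(g_e),\tag{2.15}$$
and put
$$x_k=\frac{D_{k,e}(-s)}{g_e(-s)},\qquad S_k=x_2+\dots+x_k.$$
Thus $x_1=1$ and $S_1=0$. Since $[t]g_e=\binom e2$, we have $se^2>2$.

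**Lemma 2.7.**

(a) *If $x_k\le0$, then $x_l\le0$ for all $l\ge k$.*

(b) *If $k\le l\le p$ and $x_p>0$, then $x_l\ge\min(x_k,x_p)$.*

(c) *If all $x_k$ are positive, then the sequence $k(k-1)x_k$ also has the property in (b).*

(d) *Put $a_k=(e+2k+1)(e+2k+2)$ and $A_k=e(e-1)+a_k-4k(k+1)$. For $k\ge2$,*
$$\frac{A_k}{k-1}S_k=e(e-1)+a_kx_{k+1}+\frac{k(k+1)}{s}x_k.\tag{2.16}$$

*Proof.* By (2.10), $x_k$ has the sign of $-s-\xi_j(D_{k,e})$, which is nonincreasing in $k$. This proves (a).

For (b), use (2.9) in rank $e$. We have $D_{l,e}-D_{l+1,e}=2y_l$ and $y_l\preceq D_{l,e}$. For $l<p$ it follows that $\xi_j(y_l)<-s<\xi_{j-2}(y_l)$. So $x_l-x_{l+1}$ has the sign of $s+\xi_{j-1}(y_l)$, which is nondecreasing in $l$.

For (c), we have $(l+1)D_{l+1,e}-(l-1)D_{l,e}=2\theta y_l$ and $D_{l,e}\preceq\theta y_l$. So $(l+1)lx_{l+1}-l(l-1)x_l$ has the sign of $-s-\xi_j(\theta y_l)$, which is nonincreasing in $l$.

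Part (d) follows by comparing coefficients, using
$$\frac{k(k+1)(e-2i)(e-2i-1)}{i(i+1)(i+k)(i+k+1)}=\frac{e(e-1)}{i(i+1)}+\frac{a_k}{(i+k)(i+k+1)}-\frac{A_k}{(i+1)(i+k)}$$
for $i\ge1$, and $k(k+1)[t]D_{k,e}=e(e-1)$ for the constant term. ∎

The estimates below assume that, for some integer $K$,
$$\frac{\gamma_{k,e}(-s)}{g_e(-s)}=\sum_{l=1}^k\binom{l+e-1}{e}x_l\ge0\qquad(1\le k\le K).\tag{2.17}$$

**Lemma 2.8.** *Fix $c_0>0$, and suppose that (2.17) holds with $c_0e\le K\le e/40$. Let $1\le\sigma\le se^2$. The following hold uniformly as $e\to\infty$.*

(a) *There is $c>0$, depending only on $c_0$, such that $x_k\ge c\min(1,\sigma e/k^3)$ for $k\le ce$.*

(b) *For each fixed $k$, we have $x_k\ge1-o(1)$.*

*Proof.* For $k\le K$ and large $e$, we have $2e^2\le A_k\le2.2\,e(e-1)$ and $a_k\le1.2e^2$.

We first show that $x_k>0$ for $k\le K/2$. Otherwise let $p\le K/2$ be the first index with $x_p\le0$. Then (2.16) and Lemma 2.7(a) give $S_{K-1}\le S_p\le K/4$. Consecutive binomial coefficients in (2.17) have ratio at least 40, so
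$$|x_l|\le40^{p-1-l}(1+S_{p-1})\qquad(p\le l\le K).$$
The case $l=p$, together with $S_{p-1}=S_p+|x_p|$, yields $1+S_{p-1}\le K$. Hence $x_{K-1}$ and $x_K$ are exponentially small in $e$. Since $1/s<e^2$, (2.16) gives $S_{K-1}\ge K/3$, a contradiction.

Now let $2\le k<L\le K/2-1$, and suppose that $x_k<1$. By Lemma 2.7(b), $x_l\le x_k$ for $l\ge k$. So $S_L\le S_k+Lx_k$, while (2.16) gives $S_k\le2k+k^3x_k/\sigma$. Applying (2.16) at $L$, we get
$$\Big(L+\frac{k^3}{\sigma}\Big)x_k\ge\frac{(L-1)e(e-1)}{A_L}(1+x_{L+1})-2k.\tag{2.18}$$
For $L=\lfloor K/2\rfloor-1$ and $k\le L/20$, the right side is at least $L/3$. This proves (a).

For (b), let $\lambda=\inf_k\liminf_{e\to\infty}\min(1,x_k)$, where the lower limit ranges over all admissible data. Then $0\le\lambda\le1$. In (2.18), let first $e\to\infty$ and then $L\to\infty$. This gives $\lambda\ge(1+\lambda)/2$, so $\lambda=1$. ∎

## 3 The polynomials of paving matroids

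In this section we prove the theorems of the introduction. If $M$ has a coloop, then it is the direct sum of that coloop and a uniform matroid. Then $X_M$ is $1$ or $X_{m,d-1}$, and is real-rooted. If $d=3$, then $\deg X_M\le1$.

We therefore assume that $d\ge4$ and that $M$ has no coloop. In particular, $r_H\le m-1$ for every hyperplane $H$. Put
$$e=d-2,\qquad T=\binom n{d-1},\qquad w_H=\binom{|H|}{d-1}\Big/T.$$
The *weights* $w_H$ sum to 1.

### 3.1 Polynomial coefficients

The following expansion has one term for each hyperplane, including the independent ones.

**Proposition 3.1.** *We have*
$$X_M=X_{m,e+1}+t\left[\sum_HX_{r_H+1,e}-X_{m+1,e}-\binom{n-1}{d-2}X_{1,e}\right].\tag{3.1}$$

*Proof.* Ferroni, Nasr and Vecchi [8] proved that $X_{m,d}-X_M$ is a sum, over the dependent hyperplanes $H$, of polynomials depending only on $d$ and $|H|$. Applying this to the direct sum of $U_{r,d-1}$ and a coloop identifies the summands:
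$$X_M=X_{m,d}-\sum_H(X_{r_H,d}-X_{r_H,d-1}).\tag{3.2}$$
Independent hyperplanes contribute zero to (3.2). Apply (2.5) to $X_{m,d}$ and to every summand, and use $\sum_H\binom{|H|}{d-1}=\binom n{d-1}$. ∎

We also need some information on the weights. Call $H$ *large* if $r_H\ge(m+1)/2$. Two hyperplanes share at most $d-2$ elements, so at most one is large. The count in (a) below is the one behind Tits's inequality for Steiner systems, and (c) adapts a count of Kelly and Moser for lines.

**Lemma 3.2.**

(a) *We have $\sum_Hw_Hr_H(m+1-r_H)\le\frac{m(m+1)}{d+1}$. In particular, $\sum_{H\text{ not large}}w_Hr_H\le2m/d$.*

(b) *We have $\sum_Hw_H\frac{d-1}{|H|}\ge1-\frac{m(m+1)}{n(n-1)}$.*

(c) *If some $w_H>3/4$, then $M$ has at least $\binom{n-1}{d-2}$ independent hyperplanes.*

*Proof.* (a) A $(d+1)$-set meets at most one hyperplane in exactly $d$ elements. Hence $\sum_H\binom{|H|}{d}(n-|H|)\le\binom n{d+1}$. Divide by $T/d$.

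(b) Crapo's beta invariant $(-1)^d\sum_A(-1)^{|A|}\operatorname{rk}A$ is nonnegative [4]. For $M$ it equals $\binom{n-2}{d-1}-\sum_H\binom{|H|-1}{d-1}$. Divide by $T$.

(c) Let $h=|H|$ and $r=r_H$. From $w_H=\prod_{i=0}^{d-2}\frac{h-i}{n-i}>\frac34$ we get $\binom h{d-2}>\frac34\binom n{d-2}$ and $\frac{r+1}{m+2}>\frac34$. Thus $2\le n-h<(r+1)/3$.

Let $S\subset H$ have $d-2$ elements, and let $a\notin H$. The hyperplane spanned by $S\cup a$ meets $H$ only in $S$. Fix another element $b\notin H$. Two sets $S$ for which this hyperplane contains $b$ cannot share $d-3$ elements, so there are at most $\binom h{d-2}/(r+2)$ of them. The number of closed sets $S\cup a$ is therefore at least
$$(n-h)\Big(1-\frac{n-h-1}{r+2}\Big)\binom h{d-2}\ge2\cdot\frac23\cdot\frac34\binom n{d-2}\ge\binom{n-1}{d-2}.\qquad∎$$

### 3.2 Real zeros

When a point $t_j$ has been chosen, we write $\langle f\rangle=(-1)^{j-1}f(t_j)$.

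*Proof of Theorem 1.1.* Take $t_j=\xi_j(X_{m,e})$. By Theorem 2.5,
$$X_{k,e}\preceq X_{m,e}\ \ (1\le k\le m),\qquad X_{m,e}\preceq X_{m+1,e},\qquad X_{m,e}\preceq X_{m,e+1}.$$
So $\langle X_{r_H+1,e}\rangle\ge0$ for every $H$, while $\langle X_{m+1,e}\rangle\le0$ and $\langle X_{m,e+1}\rangle\le0$.

Each independent hyperplane contributes $X_{1,e}$ to the sum in (3.1). By hypothesis, these contributions absorb the last term. Since $t_j<0$, we obtain $\langle X_M\rangle\le0$. As $\deg X_M\le\deg X_{m,e}+1$, Lemma 2.3(a) gives $X_{m,e}\preceq X_M$. Hence $P_M$, $\gamma_M$ and $Z_M$ have only negative zeros. ∎

### 3.3 Nonreal zeros

When there are few independent hyperplanes, the other terms of (3.1) must make up the difference. We measure them by means of Section 2.3.

**Proposition 3.3.** *Fix $\delta>0$. Consider a sequence of triples $(M,\rho,\sigma)$ in which $(M,\rho)$ satisfies the hypothesis of Theorem 1.4, $M$ fails that of Theorem 1.1, and*
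$$1\le\sigma\le e^2,\qquad\rho^2\min(\rho,d)=o(\sigma n).$$
*Then, along a subsequence, there are points $t_j\in(\xi_j(g_e),\xi_{j-1}(g_e))$, for $2\le j\le e/2$, such that $\langle X_M\rangle\le0$ whenever $|t_j|e^2\ge\sigma$.*

*Proof.* We may assume $e\ge4$. The hypotheses force $n\to\infty$. They also force $m\ge2$, since otherwise every hyperplane is independent. Pass to a subsequence on which one of the following holds:

1. $m/d\to0$;
2. $m/d$ has a finite positive limit;
3. $m/d\to\infty$ and $\sigma m<2e^3$;
4. $m/d\to\infty$ and $\sigma m\ge2e^3$.

In Case 3 we have $\rho^2\min(\rho,d)=o(d^3)$, so $\rho=o(d)$. Thus $d\to\infty$ in Cases 1–3. We write $s=-t_j$ and use the notation $x_k$ of Section 2.3.

**The points for Cases 1–3.** Take $t_j=\xi_j(P_{m,e+1})$ if $X=P$, and $t_j=\xi_j(\gamma_{m,e})$ if $X=\gamma$. By Section 2.2,
$$\xi_j(g_e)<t_j\le\xi_{j-1}(p_{e-1})<\xi_{j-1}(g_e),$$
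so (2.15) holds. Moreover $x_{m+1}\le1$, and (2.17) holds with $K=\min(m,\lfloor e/40\rfloor)$. For $P$ these facts follow from (2.14), Lemma 2.6 and (2.13). For $\gamma$ they follow from $\gamma_{k,e}\preceq\gamma_{m,e}\preceq D_{m+1,e}$ for $k\le m$.

Let $z=s\langle p_{e-1}\rangle$ if $X=P$, and $z=0$ if $X=\gamma$. Then $\langle X_{1,e}\rangle=\langle g_e\rangle+z$. By Lemma 2.4 and (2.13), $0\le z\le2\langle g_e\rangle$. Put
$$\psi_k=\frac{\langle D_{k,e}\rangle+z}{\langle g_e\rangle+z}=1-\eta(1-x_k),\qquad\eta=\frac{\langle g_e\rangle}{\langle g_e\rangle+z}\in\big[\tfrac13,1\big].$$
Let $\psi_k^*$ be the point of $[0,1]$ nearest to $\psi_k$.

By (2.7) for $P$, by (2.3) for $\gamma$, and by Theorem 2.5,
$$\langle X_{k,e}\rangle\ge\binom{k+e-1}{e}\psi_k^*\langle X_{1,e}\rangle\quad(k\le m),\qquad\langle X_{m+1,e}\rangle=\binom{m+e}{e}\psi_{m+1}\langle X_{1,e}\rangle.$$
Also $\langle X_{m,e+1}\rangle\le0$. Substituting in (3.1) and dividing by $T\langle X_{1,e}\rangle$, we see that it suffices to prove
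$$\sum_Hw_H\frac{d-1}{|H|}\psi^*_{r_H+1}\ge1-\omega-\tau(1-\psi_{m+1}),\tag{3.3}$$
where
$$\omega=\frac{m(m+1)}{n(n-1)},\qquad\tau=\frac{(d-1)(m+1)}{n(n-1)},\qquad1-\omega=\frac{d-1}{n}+\tau.$$

We shall use the bound
$$0\le1-\psi_k^*\le3(1-\psi_{m+1})\qquad(k\le m).\tag{3.4}$$
Indeed, if $x_{m+1}>0$, then $x_k\ge x_{m+1}$ by Lemma 2.7(b). If $x_{m+1}\le0$, then $1-\psi_{m+1}\ge\frac13$.

**Case 1.** We first show that, for large $e$,
$$1-x_2\le\tfrac23(1-x_{m+1}).\tag{3.5}$$
We may assume $x_2<1$. Formula (2.16) with $k=2$ reads
$$\big(e(e-1)+a_2\big)(1-x_2)=a_2(1-x_3)-(24+6/s)x_2.$$
By (2.17), $x_2\ge-1/(e+1)$. So the last term, with its sign, is nonpositive if $x_2\ge0$ and is $O(e)$ if $x_2<0$. In both cases
$$1-x_2\le\big(\tfrac12+o(1)\big)(1-x_3).$$
If $m=2$ or $x_3>0$, then $x_3\ge x_{m+1}$ and (3.5) follows. Otherwise $x_{m+1}\le0$, and (2.17) gives $x_3\ge-2/(e+1)$. Again (3.5) follows.

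Let $W_1$ and $W_2$ be the total weights of the hyperplanes of nullity 1 and of nullity at least 2. For $2\le r\le m-1$ we have $r(m+1-r)\ge\frac43m$. Lemma 3.2(a) and the shortage of independent hyperplanes give
$$W_1+\tfrac43W_2\le\frac{m+1}{d+1},\qquad W_1+W_2>\frac{m+1}{n}.$$
Both right sides are $(1+o(1))\tau$. Hence $W_2=o(\tau)$, and eventually $\frac23W_1+3W_2\le\tau$. By (3.4) and (3.5),
$$\sum_Hw_H(1-\psi^*_{r_H+1})\le\tau(1-\psi_{m+1}).$$
Together with Lemma 3.2(b), this gives (3.3).

**Case 2.** By Lemma 3.2(a), the hyperplanes that are not large and have nullity above $R$ have total weight $O(1/R)$. So by Lemma 2.8(b), the hyperplanes that are not large contribute their total weight, up to $o(1)$, to the left side of (3.3). The quantities $\omega$, $\tau$ and $(d-1)/n$ are bounded away from zero. This proves (3.3) if no hyperplane is large.

Suppose that $H$ is large, and put $\psi^*=\psi^*_{r_H+1}$. Since $|H|\le n-2$, we have $w_H\le\omega$. By (3.4), the left side of (3.3) exceeds the right side by at least
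$$\omega\,\frac{d-1}{n}\,\psi^*+\frac\tau3(1-\psi^*)-o(1),$$
which is eventually positive.

**Case 3.** The right side of (3.3) is at most $2d/n$. On the left, keep only the hyperplanes of nullity at most $\rho$. By Lemma 2.8(a), they contribute at least a positive constant times $\min(1,\sigma d/\rho^3)$. Since $d=o(n)$ and $\rho^3=o(\sigma n)$, this eventually exceeds $2d/n$.

**Case 4.** For both choices of $X$, take $t_j=\xi_{j-1}(p_{e-1})$. By Lemma 2.4, (2.15) holds. Each of
$$P_{k,e-1},\quad D_{k,e-1},\quad P_{k,e},\quad D_{k,e},\quad P_{k,e+1}$$
lies between $p_{e-1}$ and $tp_{e-1}$ in the order $\trianglelefteq$, so each has $\langle\cdot\rangle\ge0$. On the other hand, $\langle g_{e-2}\rangle\le0$ and $\langle2g_{e-2}+tp_{e-3}\rangle\le0$ by Lemma 2.4.

Put $G=-\langle g_{e-2}\rangle\ge0$. Using $g_i=p_i+tp_{i-1}$ twice, we get
$$\langle g_{e-1}\rangle=-s\langle p_{e-2}\rangle\le3sG.$$
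Comparing coefficients shows that $(e+2)g_e=(2e+1)g_{e-1}-(e-1)(1-4t)g_{e-2}$. Therefore
$$\langle g_{e-1}\rangle\le\langle g_e\rangle\le(1+10s)G.\tag{3.6}$$

We first bound $x_k$ from below. By (3.6) and $\sigma\le\min(e^2,se^2)$,
$$\lim_{k\to\infty}k(k-1)x_k=\frac{e(e-1)sG}{\langle g_e\rangle}\ge\frac{e(e-1)}{1/s+10}\ge\frac{\sigma}{15}.$$
In particular all $x_k$ are positive, so (2.17) holds for every $K$. For large $e$, Lemma 2.8(a) gives $k_0(k_0-1)x_{k_0}\ge c'\sigma$ at $k_0=\lfloor ce\rfloor$, where $c'>0$ is absolute. For bounded $e$ the same holds with $k_0=2$, because $x_2\ge e(e-1)/A_2$ by (2.16). Use Lemma 2.8(a) below $k_0$ and Lemma 2.7(c) above it. For an absolute $c''>0$, we obtain
$$x_k\ge c''\min\Big(1,\frac{\sigma d}{k^2\min(k,d)}\Big)\qquad(k\ge1).\tag{3.7}$$

Next we bound the remaining terms of (3.1). In (2.8) we have
$$\langle V_{k,e}\rangle\ge s^2\langle p_{e-2}\rangle=-s\langle g_{e-1}\rangle\ge-s\langle g_e\rangle.$$
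Divide (2.8) by $(1+s)^k$ and sum over $k\ge m+2$. This gives
$$\langle P_{m+1,e}\rangle\le s\langle g_e\rangle\sum_{l\ge1}(1+s)^{-l}\binom{m+l+e-1}{e-1}\le2\binom{n-2}{e-1}\langle g_e\rangle.$$
The last step holds because $sm\ge2e$, so consecutive binomial coefficients have ratio at most $1+s/2$. Using $sm\ge2e$ again,
$$(1+1/s)\langle P_{m+1,e}\rangle\le2\binom{n-1}{d-2}\langle g_e\rangle.$$

By (2.4) and (2.7), both $\langle X_{m,e+1}\rangle$ and $\langle X_{m+1,e}\rangle$ are at most $\langle P_{m+1,e}\rangle$. Also $\langle X_{1,e}\rangle=\langle g_e\rangle$, and
$$\langle X_{r+1,e}\rangle\ge\langle\gamma_{r+1,e}\rangle\ge\binom{r+d-1}{d-1}\langle g_e\rangle\min_{k\le r+1}x_k.$$
So (3.1) gives
$$\frac{\langle X_M\rangle}{sT\langle g_e\rangle}\le\frac{3(d-1)}{n}-\delta\min_{k\le\rho+1}x_k.$$
By (3.7), the right side is eventually negative. ∎

We can now count zeros. If a nonzero polynomial alternates weakly in sign at $k+1$ distinct real points, then it has at least $k$ real zeros, counted with multiplicity. This follows by perturbing to strict alternation.

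*Proof of Theorem 1.4.* Suppose that the theorem fails for some $\delta$. Then, for one choice of $X$, there is a sequence of pairs $(M,\rho)$ such that the number $N$ of nonreal zeros of $X_M$ satisfies
$$N\ge2,\qquad\rho^2\min(\rho,d)=o(N^2n).$$
Put $\sigma=\max(1,N^2/100)$ and $\ell=\lfloor e/2\rfloor$. By Theorem 1.1, Proposition 3.3 applies. Pass to the subsequence constructed there. Note that $\deg X_M\le\ell+1$.

If $g_e$ has $v$ zeros in $(-\sigma/e^2,0)$, then
$$2^v\le g_e(\sigma/e^2)\le\sum_i\frac{\sigma^i}{i!^2}\le\exp(2\sqrt\sigma).$$
So $|t_j|e^2\ge\sigma$ for all but at most $3\sqrt\sigma$ initial points among $t_2,\dots,t_\ell$. Hence $N\le3+3\sqrt\sigma$. This is impossible if $N>10$.

Thus $\sigma=1$, and $(-1)^jX_M(t_j)\ge0$ for all $2\le j\le\ell$. It remains to find $t_1\in(-1/e^2,0)$ with $X_M(t_1)<0$. Since $X_M(0)=1$, this will give $\ell$ real zeros and the contradiction $N\le1$.

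Let $h$ be the number of hyperplanes. We claim that $h/(d\sqrt T)\to\infty$, and check this in the four cases of Proposition 3.3. We always have
$$T\ge\binom n3,\qquad T\ge(n/d)^{d-1},\qquad h\ge\delta T\Big/\binom{d-1+\rho}{\rho}.$$

- In Case 1, the independent hyperplanes have total weight $1-o(1)$, so $h\ge T/2$.
- In Cases 2 and 3, $\rho=o(d)$, so $\binom{d-1+\rho}{\rho}=\exp(o(d))$. Meanwhile $T$ grows at least exponentially in $d$.
- In Case 4, $d^3=O(n)$, which together with $\rho^2\min(\rho,d)=o(n)$ gives $\rho^2d=o(n)$. Now use $\binom{d-1+\rho}{\rho}\le(\rho+1)^{d-1}$.

This proves the claim. The linear coefficient $a$ of $X_M$ is $h-n$ for $P$ and $h-d$ for $\gamma$. Hence $a/(d\sqrt T)\to\infty$ as well.

By (3.2) and Theorem 2.5, we have coefficientwise
$$X_M\le X_{m,d}\le(1+Tt)X_{1,e}\le(1+Tt)\exp(e^2t/2).$$
So $[t^i]X_M\le2T(e^2/2)^{i-1}$ for $i\ge2$ and large $n$. Eventually $2/a<1/e^2$, and
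$$X_M(-2/a)\le-1+\frac{8Te^2}{a^2}<0.$$
Take $t_1=-2/a$. ∎

*Proof of Theorem 1.2.* By Lemma 3.2(c) and Theorem 1.1, we may assume that every weight is at most $3/4$. The hyperplanes that are not large then have total weight at least $1/4$. By Lemma 3.2(a), those of nullity at most $16n/d$ have total weight at least $1/8$. Theorem 1.4 gives the bound $O(nd^{-3/2})$.

For the other two bounds, choose a $(d-3)$-set $S$ uniformly at random. The contraction $M/S$ is a simple matroid of rank 3 on $v=m+3$ points, and its lines are the sets $H\setminus S$ with $H\supset S$. Adding a random pair of points to $S$ gives a uniformly random $(d-1)$-set.

Call $S$ *good* if the large hyperplane, when there is one, accounts for at most $7/8$ of the pairs of $M/S$. By Markov's inequality, $S$ is good with probability at least $1/7$. For good $S$, every line $L$ satisfies $(|L|-1)/(v-1)\le\sqrt{7/8}$.

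Suppose that $b$ lines of $M/S$ have at least $10\sqrt v$ points, and let $I$ be the sum of their sizes. Two lines share at most one point, so the Cauchy–Schwarz inequality gives
$$\frac{I^2}{v}\le I+b^2\le I+\frac{I^2}{100v}.$$
Thus $I\le\frac{100}{99}v$. For good $S$, these lines cover a proportion at most $\frac{100}{99}\sqrt{7/8}<\frac{19}{20}$ of the pairs. Hence
$$\text{at least }\tfrac1{20}\text{ of the pairs lie on lines with fewer than }10\sqrt v\text{ points.}\tag{3.8}$$
Theorem 1.4 now applies with $\delta=1/140$ and $\rho=\lfloor10\sqrt n\rfloor$. It gives the bound $O(\min(d^{1/2},n^{1/4}))$. ∎

*Proof of Theorem 1.3.* The third case follows from Theorem 1.4 with $\delta=1$.

For the first two cases we follow the usual proof of Beck's theorem. As before, we may assume that all weights are at most $3/4$. Each $M/S$ is representable over $\mathbb C$ or is orientable. In the second case it is represented by a pseudoline arrangement. In either case the Szemerédi–Trotter bound holds: the number of lines with at least $k\ge2$ points is $O(v^2/k^3+v/k)$. See [13, 15] for the complex plane and [12] for pseudolines.

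Summing dyadically, the lines with more than $\rho+2$ and fewer than $10\sqrt v$ points cover a proportion $O(1/\rho)$ of the pairs. Choose an absolute constant $\rho$ for which this proportion is at most $1/40$. By (3.8), Theorem 1.4 applies with $\delta=1/280$. The number of nonreal zeros is then $O(n^{-1/2})$, so it is zero for large $n$. ∎

We close by showing what the remaining case involves.

**Remark 3.4.** Suppose that for infinitely many $n$ there is a family of $k$-subsets of an $n$-set, with $k\sim\sqrt n$, which covers no 8-subset twice and leaves only $o(n^7)$ of the 8-subsets uncovered. Delete blocks until $(\frac1{10}+o(1))\binom n7$ of them are uncovered. The remaining blocks and the uncovered 8-subsets are the hyperplanes of a paving matroid $M$ of rank 9. By (3.1) and (2.12),
$$P_M\Big/\binom n7\longrightarrow t\Big(p_6-\tfrac9{10}p_7+7tp_5\Big)=\frac t{10}\big(1+30t+336t^2+224t^3\big).$$
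Since $30^2<3\cdot336$, the cubic violates Newton's inequality. So $P_M$ has nonreal zeros for large $n$. A proof of real-rootedness for all paving matroids would therefore show that such families do not exist. We do not know whether they do.
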